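\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\bh}{\bar h}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\ml}{\mathcal L}
\newcommand{\md}{\mathcal D}
\newcommand{\mq}{\mathcal Q}
\newcommand{\mb}{\mathcal B}
\newcommand{\mc}{\mathcal C}

\begin{document}
\title[Surfactant spreading with a general surface tension]{Global weak solutions for a gravity-driven thin film with insoluble surfactant and a general non-increasing surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lubrication model for an insoluble surfactant on a thin film under gravity is shown to have a global nonnegative weak solution, converging exponentially to the flat state, for every non-increasing locally Lipschitz surface tension and all initial data of finite energy.
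\end{abstract}

\maketitle

\section{Introduction}

A surfactant reduces the surface tension of a liquid, so that an unevenly coated film is set in motion by a Marangoni stress. Suppose that the film is thin, that the surfactant is insoluble, and that gravity is retained while capillary and intermolecular forces are discarded. The model of Jensen and Grotberg \cite{JG} for the thickness $h$ and the surface concentration $\Gamma$ is then
\begin{align}
\partial_t h&=\px\Big(\frac{Gh^3}{3}\,\px h-\frac{h^2}{2}\,\px\sigma(\Gamma)\Big) &&\text{in }Q_\infty,\label{a1}\\
\partial_t\Gamma&=\px\Big(\frac{Gh^2}{2}\,\Gamma\,\px h-h\,\Gamma\,\px\sigma(\Gamma)+D\,\px\Gamma\Big) &&\text{in }Q_\infty,\label{a2}
\end{align}
where $Q_T:=(0,T)\times(0,L)$ for $T\in(0,\infty]$. The constants $G>0$ and $D>0$ measure gravity and surface diffusion. The system is completed by no-flux conditions at $x=0,L$ and by
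\begin{equation}
(h,\Gamma)(0)=(h_0,\Gamma_0).\label{a3}
\end{equation}

The surface tension $\sigma$ is a non-increasing function of the concentration. Besides the affine law, common choices are Sheludko's law, the logarithmic law, and a law with a plateau beyond the critical micelle concentration:
\begin{equation}
\sigma(r)=\frac{\beta+1}{(1+\theta r)^{3}}-\beta,\qquad
\sigma(r)=\sigma_s-\beta\ln\Big(1+\frac r{\Gamma_\infty}\Big),\qquad
\sigma(r)=\sigma_s-\beta\min\{r,\Gamma_c\}.\label{a4}
\end{equation}

Escher, Hillairet, Lauren\c cot, and Walker \cite{EHLW} constructed global weak solutions to \eqref{a1}--\eqref{a3} for nonnegative data in $W_2^1(0,L)$ under the assumption
\begin{equation}
\sigma\in\mc^3([0,\infty)),\qquad \sigma(0)>0,\qquad 0<\sigma_0\le-\sigma'\le\sigma_\infty.\label{a5}
\end{equation}
This rules out all three laws \eqref{a4}, and indeed every surface tension which stays nonnegative. For the affine law and data close to a constant in the Wiener algebra, global existence and exponential decay are proved in \cite{BG}. Stability of steady states for a soluble surfactant is studied in \cite{EHLWs}. The fourth order system with capillarity instead of gravity is treated in \cite{GW,EHLWc}; its energy controls $h$ in $W_2^1$, which is not the case here.

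The purpose of this paper is to remove the restrictions \eqref{a5} on the slope of $\sigma$. We only assume that
\begin{equation}
\sigma:[0,\infty)\to\mathbb R\ \text{ is non-increasing and locally Lipschitz continuous.}\label{a6}
\end{equation}
Where $\sigma$ is flat, the energy gives no information on $\Gamma$, and it is not even clear that the flux in \eqref{a2} is integrable. The proof rests on two observations. First, in the absence of Marangoni stress the surfactant moves at $3/2$ times the mean velocity of the film, so that $\Gamma$ and $h^{3/2}$ are transported alike. Functionals built on this fact yield bounds on $\px\Gamma$ and on $\|(1+h)^{3/4}\Gamma\|_{L_2(Q_T)}$ which do not involve $\sigma'$. These bound the flux in $L_1$, but do not prevent it from concentrating. Second, the energy dissipated where $\Gamma$ is large is uniformly small, and this does exclude concentration.

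We take $h_0\in L_2(0,L)$ nonnegative and let $\Gamma_0$ be a nonnegative finite measure on $[0,L]$. Their mean values $\bh$ and $\bG$ are assumed to be positive, since otherwise the system reduces to the heat equation or the porous medium equation. For a nonnegative convex function $\Phi$ and a measure $\Gamma=\Gamma^a\,dx+\Gamma^s$ with singular part $\Gamma^s$, put
$$
\Phi[\Gamma]:=\int_0^L\Phi(\Gamma^a)\,dx+\Phi'(\infty)\,\Gamma^s([0,L]),\qquad \infty\cdot0:=0.
$$
The energy is
$$
\ml(h,\Gamma):=\frac G2\|h-\bh\|_2^2+\phi[\Gamma],\qquad
\phi(r):=\int_{\bG}^r\Big(\frac rs-1\Big)|\sigma'(s)|\,ds .
$$
With
\begin{equation}
a:=\frac G5\,\px(h^{5/2}),\qquad b:=-\sqrt h\,\px\sigma(\Gamma),\qquad N(t,x):=\int_0^x(\Gamma(t,y)-\bG)\,dy,\label{a7}
\end{equation}
its dissipation is
$$
\md:=\int_0^L\Big[(a+b)^2+\frac{a^2}3+D\,\frac{|\sigma'(\Gamma)|}{\Gamma}\,|\px\Gamma|^2\Big]dx,
$$
the last term being zero where $\px\Gamma=0$. The main result is the following.

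\begin{theorem}\label{MR}
Let $D,G>0$, assume \eqref{a6}, and let $(h_0,\Gamma_0)$ be as above with $\ml(h_0,\Gamma_0)<\infty$. Then there are nonnegative functions $h,\Gamma$ on $Q_\infty$ such that, for all $T>0$,
\begin{align*}
&h\in L_\infty(0,T;L_2(0,L))\cap L_5(0,T;\mc^{1/5}([0,L])),\qquad a,\,b\in L_2(Q_\infty),\\
&\Gamma\in L_\infty(0,T;L_1(0,L)),\qquad (1+h)^{3/4}\,\Gamma\in L_2(Q_T),\qquad \Gamma(t)\in W_2^1(0,L)\ \text{for a.e. }t.
\end{align*}
The maps $t\mapsto h(t)$ and $t\mapsto\Gamma(t)$ are continuous on $[0,\infty)$, weakly in $L_2(0,L)$ and weakly-$*$ in the space of measures, respectively. They solve \eqref{a1}--\eqref{a3} in the sense that
\begin{align}
\langle h(t)-h_0,\varphi\rangle&=-\int_{Q_t}h^{3/2}\Big(\frac{2a}3+\frac b2\Big)\varphi'\,dx\,ds,\label{w1}\\
\langle\Gamma(t)-\Gamma_0,\varphi\rangle&=\int_{Q_t}\big[D\,\Gamma\,\varphi''-\sqrt h\,\Gamma\,(a+b)\,\varphi'\big]dx\,ds\label{w2}
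\end{align}
for all $t\ge0$ and $\varphi\in\mc^2([0,L])$ with $\varphi'(0)=\varphi'(L)=0$. In particular, both masses are conserved. Moreover, with $\ml(t):=\ml(h(t),\Gamma(t))$, for all $t\ge0$,
\begin{align}
&\ml(t)+\int_0^t\md(s)\,ds\le\ml(0),\label{en}\\
&\ml(t)+\|N(t)\|_2^2+\int_t^\infty\!\!\int_0^L(1+h)^{3/2}(\Gamma-\bG)^2\,dx\,ds\le Ce^{-\lambda t},\label{dec}
\end{align}
where $C,\lambda>0$ depend only on $D,G,L,\bh,\bG$, and an upper bound for $\ml(0)$.
\end{theorem}

Theorem~\ref{MR} contains \cite[Theorem~1.1]{EHLW}. Indeed, under \eqref{a5} the inequality \eqref{en} implies the energy inequality stated there and gives $\sqrt\Gamma\in L_2(0,T;W_2^1(0,L))$. Then $\Gamma\in L_2(0,T;\mc([0,L]))$ and $\px\Gamma\in L_1(Q_T)$, and \eqref{w1}--\eqref{w2} extend, after an integration by parts, to all $\varphi\in W^1_\infty(0,L)$. If instead $\int_1^\infty|\sigma'(s)|\,ds/s<\infty$, as for the laws \eqref{a4} and for every nonnegative $\sigma$, then each finite measure $\Gamma_0$ has finite energy. A point deposit of surfactant is thus admissible.

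\begin{remark}
The theorem is false for $D=0$. Let $\sigma$ be constant and $\Gamma_0=1$, and let $h_0$ be a Barenblatt profile centered at $L/2$ with support in $(0,L)$. By uniqueness for the porous medium equation \cite{V}, we have $h^3=cR^{-5}(R^2-y^2)_+$ for small times, where $y=x-L/2$ and $R=R(t)$ is increasing. The velocity $-G\px(h^3)/6$ in \eqref{a2} equals $3yR'/(2R)$ for $|y|<R$ and vanishes for $|y|>R$. Backward characteristics stay in their respective regions, so an integrable solution $\Gamma$ must equal $(R(0)/R)^{3/2}$ in the first and $1$ in the second. This contradicts the conservation of mass.
\end{remark}

\begin{remark}
For general $\sigma$ we do not prove that $\px\Gamma\in L_1(Q_T)$, which is why the diffusion term in \eqref{w2} is carried by the test function. Uniqueness, higher space dimensions, and laws which are singular at a finite concentration are not covered.
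\end{remark}

The paper is organized as follows. Section~\ref{s2} deals with surface tensions satisfying \eqref{a5}. It shows that the solutions of \cite{EHLW} obey estimates independent of $\sigma_0$ and $\sigma_\infty$. In Section~\ref{s3} a general $\sigma$ is approximated by such laws and Theorem~\ref{MR} is proved. The Appendix justifies the chain rule used in both sections. Several of the tools have well-known relatives. The functional in Lemma~\ref{lB} is in the spirit of Bony's interaction functional \cite{Bo} and of the duality estimate in \cite{PS}. Concave functionals coupling two unknowns are used for chemotaxis systems in \cite{LW}, and the removal of defects at infinity is a theme of the theory of renormalized solutions \cite{DL,F}.

\section{A regularized problem}\label{s2}

Throughout this section, $\sigma$ satisfies \eqref{a5}, and $h_0,\Gamma_0\in W_2^2(0,L)$ are nonnegative, have positive means, and satisfy homogeneous Neumann conditions. By \cite[Theorem~1.1]{EHLW} and its energy inequality, there is a nonnegative pair $u=(h,\Gamma)$ with the following properties. It is weakly continuous in time, takes the initial values, and conserves both masses. The functions $h^2$ and $\Gamma\ln\Gamma$ belong to $L_\infty(0,\infty;L_1(0,L))$, and
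\begin{equation}
g:=\big(a^2+h|\px\Gamma|^2+|\px\sqrt\Gamma|^2\big)^{1/2}\in L_2(Q_T),\qquad T>0.\label{b1}
\end{equation}
Finally, $\frac d{dt}\int_0^Lu\,\varphi\,dx=-\int_0^LV\varphi'\,dx$ for all $\varphi\in W^1_\infty(0,L)$, where $V=(V_1,V_2)$ is given by
$$
V_1:=h^{3/2}\Big(\frac{2a}3+\frac b2\Big),\qquad V_2:=\sqrt h\,\Gamma\,(a+b)+D\,\px\Gamma .
$$
We fix such a solution and a number $\Lambda\ge\ml(0)$. In this section, positive constants depend only on $D,G,L,\bh,\bG$, and $\Lambda$, unless stated otherwise.

\begin{theorem}\label{T1}
The solution $(h,\Gamma)$ satisfies \eqref{en}, \eqref{dec}, and
\begin{equation}
\int_{Q_\infty}\frac{(1+h)^{5/4}}{(1+\Gamma)^{13/6}}\,|\px\Gamma|^2\,dx\,dt\le C.\label{grad}
\end{equation}
\end{theorem}

The proof occupies the rest of the section.

\subsection{Entropy identities}

Fix a smooth non-decreasing function $\psi$ with $\psi=1$ on $[0,1/2]$ and $\psi(h)=h^{3/2}$ for $h\ge2$. Set $W:=\psi(h)^{4/3}+\Gamma$, which is comparable to $1+h^2+\Gamma$. A function $\eta=\eta(h,\Gamma)\in\mc^2([0,\infty)^2)$ is called \emph{admissible} if it does not depend on $h$ for $h$ small and if the functions
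\begin{equation}
\frac{\eta}{W},\quad \frac{\eta_h}{h},\quad \eta_\Gamma,\quad \eta_{hh},\quad \frac{W\eta_{h\Gamma}}{h},\quad (1+\Gamma)\,\eta_{\Gamma\Gamma}\label{b2}
\end{equation}
are bounded. For such $\eta$ we put $\mq[\eta]:=\px\big(\eta_h(u)\big)V_1+\px\big(\eta_\Gamma(u)\big)V_2$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lC}
If $\eta$ is admissible, then $\mq[\eta]\in L_1(Q_t)$ and
\begin{equation}
\int_0^L\eta(u(t))\,dx+\int_{Q_t}\mq[\eta]\,dx\,ds=\int_0^L\eta(u(0))\,dx,\qquad t\ge0.\label{b3}
\end{equation}
Furthermore, $\mb:=\frac12\int_0^L\psi(h)N^2dx$ is locally absolutely continuous on $[0,\infty)$, with
\begin{equation}
\frac{d\mb}{dt}=-\frac12\int_0^LN^2\psi''(h)\,\px h\,V_1\,dx+\int_0^LN\big[\psi(h)V_2-(\Gamma-\bG)\psi'(h)V_1\big]dx.\label{b4}
\end{equation}
\end{lemma}

We abbreviate
$$
d_1:=G\,\px h\,V_1=\frac43a^2+ab,\qquad d_2:=ab+b^2,\qquad e:=a^2+b^2,
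$$
so that
\begin{equation}
d_1+d_2=(a+b)^2+\frac{a^2}3\ge\frac e7,\qquad |d_1|+|d_2|\le 4e.\label{b5}
\end{equation}
For a continuous function $\omega:[0,\infty)\to[0,1]$, define the nonnegative convex functions
$$
\Theta_\omega(r):=G\int_0^r(r-s)\,\omega(s)\,ds,\qquad
\Phi_\omega(r):=\int_{\bG}^r\Big(\frac rs-1\Big)\omega(s)\,|\sigma'(s)|\,ds .
$$

\begin{lemma}\label{lE}
For $t\ge0$,
\begin{align}
&\int_0^L\Theta_\omega(h(t))\,dx+\int_{Q_t}\omega(h)\,d_1\,dx\,ds=\int_0^L\Theta_\omega(h_0)\,dx,\label{b6}\\
&\Phi_\omega[\Gamma(t)]+\int_{Q_t}\omega(\Gamma)\Big(d_2+D\frac{|\sigma'(\Gamma)|}\Gamma|\px\Gamma|^2\Big)dx\,ds=\Phi_\omega[\Gamma_0].\label{b7}
\end{align}
In particular, \eqref{en} holds with equality, $\sup_t\|h(t)\|_2\le C$, and $\int_{Q_\infty}e\,dx\,dt\le7\Lambda$.
\end{lemma}

\begin{proof}
If $\omega$ has compact support in $(0,\infty)$, these identities are \eqref{b3} for $\eta=\Theta_\omega(h)$ and $\eta=\Phi_\omega(\Gamma)$. A general $\omega$ is the increasing limit on $(0,\infty)$ of such functions. We may pass to the limit, since the integrands over $Q_t$ are bounded by a multiple of $g^2$ and vanish a.e.\ on $\{h=0\}$ and $\{\Gamma=0\}$, respectively. For the last assertion, add the two identities with $\omega=1$, and use mass conservation and \eqref{b5}.
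\end{proof}

\subsection{Estimates on the surfactant concentration}

Write $p:=-\sigma(\Gamma)$, so that $b=\sqrt h\,\px p$ and $\px p\,\px\Gamma\ge0$. Let $m(h):=\frac14(h^{5/2}-1)_+$. From now on $\psi,\psi',\psi''$, and $m$ are evaluated at $h$. We have
$$
\psi V_2-\psi'\Gamma V_1=D\psi\,\px\Gamma+\sqrt h\,\Gamma\Big[\Big(\psi-\frac23h\psi'\Big)a+\Big(\psi-\frac12h\psi'\Big)b\Big].
$$
For $h\ge2$ the coefficient of $a$ vanishes and that of $b$ equals $\psi/4$. Hence
\begin{equation}
\psi V_2-\psi'\Gamma V_1=D\psi\,\px\Gamma+\Gamma\,(m\,\px p+\varrho),\qquad |\varrho|\le C\sqrt e,\label{key}
\end{equation}
where $\varrho=b/(4\sqrt h)$ for $h\ge2$. We also record that
\begin{equation}
|\px\psi|\le\frac{C|a|}{1+h},\qquad |\px m|\le C|a|,\qquad |m\,\px p|\le h^2|b|,\qquad |\psi''|\le C.\label{b8}
\end{equation}

\begin{lemma}\label{lG}
The estimate \eqref{grad} holds.
\end{lemma}

\begin{proof}
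For $\delta\in(0,1)$ define $f$ by
$$
f''(z)=-(z+\delta)^{-11/6}(1+z)^{-1/3},\qquad f(0)=f'(\infty)=0.
$$
Then $0\le f-zf'\le f\le C$ and $z^2|f''|\le1$, uniformly in $\delta$. Let $z:=\Gamma/\psi$ and $\eta:=-\psi f(z)$. We have $\eta_h=-\psi'(f-zf')$ and $\eta_\Gamma=-f'$, and
$$
\eta_{hh}=-\psi''(f-zf')-\frac{\psi'^2}{\psi}z^2f'',\qquad \eta_{h\Gamma}=\frac{\psi'}\psi zf'',\qquad \eta_{\Gamma\Gamma}=-\frac{f''}\psi .
$$
Since $(1+z)^2f''$ is bounded for fixed $\delta$, the function $\eta$ is admissible, and
$$
\mq[\eta]=|f''|\,\px z\,(V_2-z\psi'V_1)-\frac1G\psi''(f-zf')\,d_1 .
$$
The last term is bounded by $Ce$ in absolute value. By \eqref{key} and $\psi\,\px z=\px\Gamma-z\,\px\psi$, the first one equals
$$
\frac{|f''|}\psi\Big[D|\px\Gamma|^2+z\,m\,\px\Gamma\,\px p+z\,\px\Gamma\,(\varrho-D\px\psi)-z^2\px\psi\,(m\,\px p+\varrho)\Big].
$$
The second term in the bracket is nonnegative. By \eqref{b8} and Young's inequality, the last two are together at least $-\frac D2|\px\Gamma|^2-Cz^2\psi e$. Consequently,
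$$
\mq[\eta]\ge\frac D2\,\frac{|f''(z)|}\psi\,|\px\Gamma|^2-Ce .
$$
As $|\eta|\le C\psi$, it follows from \eqref{b3} and Lemma~\ref{lE} that $\int_{Q_\infty}\psi^{-1}|f''(z)|\,|\px\Gamma|^2\,dx\,dt\le C$. Finally, as $\delta\to0$, the factor $\psi^{-1}|f''(z)|$ increases to
$$
\psi^{5/6}\,\Gamma^{-11/6}(1+z)^{-1/3}\ge c\,(1+h)^{5/4}(1+\Gamma)^{-13/6}.\qedhere
$$
\end{proof}

When \eqref{key} is inserted into \eqref{b4}, the Marangoni term $Nm\Gamma\px p$ appears. It cannot be handled by the Cauchy--Schwarz inequality, but the monotonicity of $\sigma$ gives a one-sided bound.

\begin{lemma}\label{lS}
For a.e.\ $t>0$,
$$
I:=\int_0^LN\,m\,\Gamma\,\px p\,dx\le C\|a\|_2\|b\|_2 .
$$
\end{lemma}

\begin{proof}
Fix a time at which $h^{5/2}$ and $\Gamma$ belong to $W_2^1(0,L)$. For a.e.\ $r>0$, the set $Z_r:=\{\Gamma=r\}$ is a finite subset of $(0,L)$ on which $\px\Gamma$ exists and does not vanish. By the area formula,
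$$
I=\int_0^\infty|\sigma'(r)|\,S(r)\,dr,\qquad S(r):=r\sum_{x\in Z_r}(Nm)(x)\operatorname{sign}\px\Gamma(x).
$$
We group the points of $Z_r$ as endpoints of the components $J$ of $\{\Gamma>r\}$ if $r\ge\bG$, and of $\{\Gamma<r\}$ if $r<\bG$. In the first case let $x_-$ be the left and $x_+$ the right endpoint of $J$; in the second case interchange them. Since $\px N=\Gamma-\bG$, in both cases
$$
N(x_-)\le N(x_+),\qquad r|J|\le\bG L .
$$
The contribution of $J$ to $S(r)$ is $S_J:=r\,[(Nm)(x_-)-(Nm)(x_+)]$. This remains true if an endpoint is $0$ or $L$, because $N$ vanishes there, and in that case $S_J\le0$. Also $S_J=0$ if $h\le1$ at both endpoints.

Otherwise there is an endpoint $x_J\in Z_r$ with $h(x_J)>1$. Let $a^*$ be the uncentered Hardy--Littlewood maximal function of $a$. Using $|N|\le\bG L$ and \eqref{b8}, we find
$$
S_J\le r\,N(x_+)\,\big[m(h(x_-))-m(h(x_+))\big]\le C\,r\int_J|a|\,dx\le C\,r|J|\,a^*(x_J)\le C\,a^*(x_J).
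$$
Thus $S(r)\le C\sum_{x\in Z_r}\mathbf 1_{\{h(x)>1\}}\,a^*(x)$. The area formula and the maximal inequality now give
$$
I\le C\int_{\{h>1\}}a^*\,|\px p|\,dx\le C\|a^*\|_2\|b\|_2\le C\|a\|_2\|b\|_2.\qedhere
$$
\end{proof}

Put
$$
E^2:=\int_0^Le\,dx,\qquad Y^2:=\int_0^L\psi\,(\Gamma-\bG)^2dx .
$$
Since $h(t)$ takes the value $\bh$, and since $\psi\ge1$, we have for a.e.\ $t$
\begin{equation}
\|h^{5/2}-\bh^{5/2}\|_\infty\le CE,\qquad \|N\|_\infty\le C\min\{1,Y\},\qquad \mb\le C\min\{1,Y^2\}.\label{b9}
\end{equation}

\begin{lemma}\label{lB}
For a.e.\ $t>0$,
$$
\frac{d\mb}{dt}+\frac D2\,Y^2\le CE^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{b4} and \eqref{key},
$$
\frac{d\mb}{dt}=-\frac1{2G}\int_0^LN^2\psi''d_1\,dx+D\int_0^LN\psi\,\px\Gamma\,dx+I+\int_0^LN\Gamma\varrho\,dx+\bG\int_0^LN\psi'V_1\,dx .
$$
The first term is at most $CE^2$, and so is $I$ by Lemma~\ref{lS}. An integration by parts shows that the second term equals
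$$
-DY^2-D\int_0^LN\,\px\psi\,(\Gamma-\bG)\,dx\le-DY^2+CYE .
$$
Writing $\Gamma=(\Gamma-\bG)+\bG$ and using \eqref{b9}, we bound the fourth term by $CYE$. The last one is at most
$$
C\|N\|_\infty\|h\|_\infty^2E\le C\|N\|_\infty(1+E)E\le CYE+CE^2.
$$
Young's inequality completes the proof.
\end{proof}

\subsection{Exponential decay}

It remains to prove \eqref{dec}. We claim that
\begin{equation}
\ml\le C\,(E^2+Y^2)\qquad\text{for a.e. }t>0.\label{b10}
\end{equation}
By \eqref{b9}, there is $E_0>0$ such that $E\le E_0$ implies $h\ge\bh/2$ and $\|h-\bh\|_\infty\le CE$. As $\Gamma(t)$ takes the value $\bG$, we then also have
$$
\|\sigma(\Gamma)-\sigma(\bG)\|_\infty\le\|\px p\|_1\le CE.
$$
The definition of $\phi$ gives $\bG\,\phi(r)\le|r-\bG|\,|\sigma(r)-\sigma(\bG)|$, so that $\phi[\Gamma]\le CEY$. This proves \eqref{b10} when $E\le E_0$. When $E>E_0$, it follows from $\ml\le\Lambda$.

Now $d\ml/dt=-\md\le-E^2/7$. By Lemma~\ref{lB}, \eqref{b9}, and \eqref{b10}, there are $\kappa,c,\lambda>0$ such that $\mathcal F:=\ml+\kappa\mb$ satisfies
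$$
\frac{d\mathcal F}{dt}\le-c\,(E^2+Y^2)\le-\lambda\mathcal F .
$$
Since $\mathcal F(0)\le C$, we obtain \eqref{dec}, and Theorem~\ref{T1} is proved.

\section{Existence of weak solutions}\label{s3}

Let $\sigma$, $h_0$, and $\Gamma_0$ now be as in Theorem~\ref{MR}. We apply the Neumann heat semigroup at time $1/n$ to $(h_0,\Gamma_0)$. This gives smooth nonnegative data $(h_{0,n},\Gamma_{0,n})$ with means $\bh$ and $\bG$, which converge to $h_0$ in $L_2$ and to $\Gamma_0$ weakly-$*$. By Jensen's inequality, for every nonnegative convex $\Phi$,
\begin{equation}
\int_0^L\Phi(h_{0,n})\,dx\le\int_0^L\Phi(h_0)\,dx,\qquad \Phi[\Gamma_{0,n}]\le\Phi[\Gamma_0].\label{c1}
\end{equation}
Let $R_n:=n+\|\Gamma_{0,n}\|_\infty$. Mollifying $\sigma'\mathbf 1_{(0,R_n)}$ and subtracting a small constant, we find functions $\sigma_n$ satisfying \eqref{a5}, with constants depending on $n$, such that
\begin{equation}
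\|\sigma_n'-\sigma'\|_{L_1(0,R_n)}\le\frac1{nR_n},\qquad \sigma_n'\to\sigma'\ \text{a.e.},\qquad \sup_n\|\sigma_n'\|_{L_\infty(0,R)}<\infty\ \text{ for all }R>0.\label{c2}
\end{equation}
Let $(h_n,\Gamma_n)$ be the corresponding solution from Section~\ref{s2}. All quantities associated with it carry the index $n$. By \eqref{c2}, $|\Phi_{\omega,n}-\Phi_\omega|\le C/n$ on $[0,R_n]$, so that \eqref{c1} yields
\begin{equation}
\Phi_{\omega,n}[\Gamma_{0,n}]\le\Phi_\omega[\Gamma_0]+\frac Cn,\qquad \ml_n(0)\le\ml(0)+\frac Cn .\label{c3}
\end{equation}
Hence Theorem~\ref{T1} applies with constants independent of $n$. In particular,
\begin{equation}
\int_{Q_\infty}e_n\,dx\,dt\le C,\qquad \int_{Q_T}(1+h_n)^{3/2}\,\Gamma_n^2\,dx\,dt\le C(T).\label{c4}
\end{equation}
Subsequences are not relabeled below.

\subsection{Compactness}

\begin{lemma}\label{lK}
There are nonnegative functions $h,\Gamma$ such that, along a subsequence and for all $T>0$,
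$$
h_n\to h\ \text{ in }L_5(0,T;\mc([0,L])),\qquad \Gamma_n\to\Gamma\ \text{ in }L_1(Q_T)\text{ and a.e.}
$$
They have the regularity stated in Theorem~\ref{MR}, and $a_n\rightharpoonup a$ and $b_n\rightharpoonup b$ in $L_2(Q_\infty)$, with $a$ and $b$ given by \eqref{a7}.
\end{lemma}

\begin{proof}
For $h_n$ we argue as in \cite{EHLW}. By \eqref{b9} and \eqref{c4}, the sequence $(h_n^{5/2})$ is bounded in $L_2(0,T;W_2^1(0,L))$. Thus $(h_n)$ is bounded in $L_5(0,T;\mc^{1/5}([0,L]))$ and $(V_{1,n})$ is bounded in $L_1(Q_T)$. The convergence of $(h_n)$ follows from \cite[Corollary~4]{S}, and then $a_n\rightharpoonup a$.

By \eqref{grad}, $w_n:=(1+\Gamma_n)^{-1/12}$ is bounded in $L_2(0,T;W_2^1(0,L))$. Extend $\Gamma_n$ evenly and $2L$-periodically, and let $\rho_\e$ be a smooth mollifier in $x$. For each $K$, $\min\{\Gamma_n,K\}$ is a Lipschitz function of $w_n$, while $\|(\Gamma_n-K)_+\|_{L_1(Q_T)}\le C(T)/K$ by \eqref{c4}. Therefore $\rho_\e*\Gamma_n-\Gamma_n\to0$ in $L_1(Q_T)$ as $\e\to0$, uniformly in $n$. For fixed $\e$, the sequence $(\rho_\e*\Gamma_n)$ is bounded in $W_1^1(Q_T)$, because $(\sqrt{h_n}\,\Gamma_n(a_n+b_n))$ is bounded in $L_1(Q_T)$ by \eqref{c4}. Hence $(\Gamma_n)$ is relatively compact in $L_1(Q_T)$. The integrability properties of $h$ and $\Gamma$ follow by lower semicontinuity.

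For a.e.\ $t$ we have $w(t):=(1+\Gamma(t))^{-1/12}\in W_2^1(0,L)$ and $\Gamma(t)\in L_1(0,L)$. If $w(t)$ vanished at some $x_0$, then $1+\Gamma(t,x)\ge c|x-x_0|^{-6}$, which is impossible. So $\Gamma(t)$ and $\sigma(\Gamma(t))$ belong to $W_2^1(0,L)$.

Finally, let $b_\infty$ be the weak limit of $(b_n)$ and let $\chi\in\mc_c([0,\infty))$. By \eqref{grad} and \eqref{c2}, the sequence
$$
\chi(\Gamma_n)\,\px\sigma_n(\Gamma_n)=\px\int_0^{\Gamma_n}\chi(s)\sigma_n'(s)\,ds
$$
is bounded in $L_2(Q_T)$, and its weak limit is $\chi(\Gamma)\,\px\sigma(\Gamma)$. Multiplying by $\sqrt{h_n}$, which converges strongly in $L_2(Q_T)$, we get $\chi(\Gamma)b_\infty=\chi(\Gamma)b$. Thus $b_\infty=b$.
\end{proof}

\subsection{Dissipation at large concentrations}

The following lemma prevents the surfactant flux from concentrating.

\begin{lemma}\label{lT}
Along a subsequence,
$$
\lim_{K\to\infty}\ \limsup_{n\to\infty}\int_{\{\Gamma_n\ge K\}}e_n\,dx\,dt=0 .
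$$
\end{lemma}

\begin{proof}
Consider the images of the measures $d_{1,n}\,dx\,dt$, $d_{2,n}\,dx\,dt$, and $b_n^2\,dx\,dt$ under the map $(h_n,\Gamma_n)$ from $Q_\infty$ into the compact square $[0,\infty]^2$. By \eqref{b5} and \eqref{c4}, a subsequence converges weakly-$*$ to finite measures $\mu_1$, $\mu_2$, and $\nu$. Here $\mu_1$ and $\mu_2$ are signed, whereas $\nu$ and $\mu_1+\mu_2$ are nonnegative. By \eqref{b5}, and since the sets $[0,\infty]\times[K,\infty]$ are closed, it suffices to show that
\begin{equation}
(\mu_1+\mu_2)\big([0,\infty]\times\{\infty\}\big)\le0.\label{c5}
\end{equation}
Let $Z$ denote the two-point set $\{0,\infty\}$.

\smallskip
\emph{Step 1.} Let $\omega:[0,\infty]\to[0,1]$ be continuous. From \eqref{b6}, \eqref{b7}, \eqref{c1}, and \eqref{c3} we obtain
$$
\int\omega(h)\,d\mu_1\le\int_0^L\Theta_\omega(h_0)\,dx,\qquad \int\omega(\Gamma)\,d\mu_2\le\Phi_\omega[\Gamma_0].
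$$
Let $\omega$ converge pointwise to $\mathbf 1_Z$ in the first inequality and to $\mathbf 1_{\{\infty\}}$ in the second. The initial energy being finite, both right-hand sides tend to zero by dominated convergence. Hence
\begin{equation}
\mu_1\big(Z\times[0,\infty]\big)\le0,\qquad \mu_2\big([0,\infty]\times\{\infty\}\big)\le0.\label{c6}
\end{equation}

\emph{Step 2.} On $\{\Gamma_n<R\}$ we have $b_n^2\le C(R)\,h_n|\px\Gamma_n|^2$ by \eqref{c2}. So \eqref{grad} shows that the relatively open set $\{h<\delta\text{ or }h>1/\delta\}\cap\{\Gamma<R\}$ has $\nu$-measure at most $C(R)\delta^{1/4}$ for $\delta\in(0,1)$. Consequently $\nu(Z\times[0,\infty))=0$. Since $d_{1,n}\ge-b_n^2$, we infer that $\mu_1(Z\times[0,\infty))\ge0$. Together with \eqref{c6}, this gives
\begin{equation}
\mu_1\big(Z\times\{\infty\}\big)\le0.\label{c7}
\end{equation}

\emph{Step 3.} For $k\ge1$, define $\xi_k$ by $\xi_k''(h)=\min\{1,(kh-1)_+\}$ and $\xi_k(0)=\xi_k'(0)=0$, and set
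$$
\theta_k:=-\frac k3\Big(1-\frac{\xi_k}k\Big)_+^3 .
$$
This function is nonpositive, of class $\mc^2$, constant near $0$, and compactly supported, and $|\theta_k|+|\theta_k'|\le C(k)|\theta_k|^{1/2}$. The functions $\theta_k''$ are bounded uniformly in $k$ and converge pointwise on $[0,\infty]$ to $\mathbf 1_{(0,\infty)}$.

For $\e\in(0,1)$ let $\omega_\e(\Gamma):=1-(1+\Gamma)^{-\e}$. The function $\eta:=\theta_k(h)\omega_\e(\Gamma)$ is admissible and, omitting the index $n$,
$$
\mq[\eta]=\frac1G\,\theta_k''\,\omega_\e\,d_1+\theta_k'\,\omega_\e'\,(\px\Gamma\,V_1+\px h\,V_2)+\theta_k\,\omega_\e''\,\px\Gamma\,V_2 .
$$
Put $X:=\px\Gamma/(1+\Gamma)$ and $\gamma:=(1+\Gamma)\omega_\e'\in(0,\e]$. On the support of $\theta_k$,
$$
|V_1|+\Big|\frac{V_2}{1+\Gamma}-DX\Big|\le C(k)\sqrt e ,
$$
and $|\px h|\le C(k)\sqrt e$ on the support of $\theta_k'$. Moreover, $(1+\Gamma)^2\theta_k\omega_\e''=(1+\e)\gamma|\theta_k|$. The last two terms of $\mq[\eta]$ are therefore together at least
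$$
\gamma\Big(D|\theta_k|X^2-C(k)|\theta_k|^{1/2}|X|\sqrt e-C(k)e\Big)\ge-C(k)\,\e\,e .
$$
Since $|\eta|\le C(k)\,\e\,\Gamma$, it follows from \eqref{b3} and \eqref{c4} that
$$
\int\theta_k''(h)\,\omega_\e(\Gamma)\,d\mu_1\le C(k)\,\e .
$$
As $\e\to0$, $\omega_\e$ converges pointwise on $[0,\infty]$ to $\mathbf 1_{\{\infty\}}$. Letting first $\e\to0$ and then $k\to\infty$, we arrive at
\begin{equation}
\mu_1\big((0,\infty)\times\{\infty\}\big)\le0.\label{c8}
\end{equation}
Adding \eqref{c7}, \eqref{c8}, and the second inequality in \eqref{c6} gives \eqref{c5}.
\end{proof}

\subsection{Passing to the limit in \eqref{a1} and \eqref{a2}}

Let $T>0$. By Lemma~\ref{lK}, $h_n^{3/2}\to h^{3/2}$ in $L_2(Q_T)$, so that $(V_{1,n})$ converges weakly in $L_1(Q_T)$ to $h^{3/2}(2a/3+b/2)$.

For the surfactant flux we write $\Gamma_n=\min\{\Gamma_n,K\}+(\Gamma_n-K)_+$. The sequence $(\sqrt{h_n}\min\{\Gamma_n,K\})$ converges strongly in $L_2(Q_T)$, while \eqref{c4} gives
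$$
\big\|\sqrt{h_n}\,(\Gamma_n-K)_+(a_n+b_n)\big\|_{L_1(Q_T)}\le C(T)\Big(\int_{\{\Gamma_n\ge K\}}e_n\,dx\,dt\Big)^{1/2}.
$$
Since $\sqrt h\,\Gamma(a+b)\in L_1(Q_T)$, Lemma~\ref{lT} implies that
$$
\sqrt{h_n}\,\Gamma_n(a_n+b_n)\rightharpoonup\sqrt h\,\Gamma\,(a+b)\quad\text{in }L_1(Q_T).
$$
The right-hand sides of \eqref{w1} and \eqref{w2}, written for $(h_n,\Gamma_n)$, thus converge for every $t$, and their limits are continuous in $t$. Now $(h_n(t))$ is bounded in $L_2(0,L)$ and $(\Gamma_n(t))$ in $L_1(0,L)$, uniformly in $t$. These sequences therefore converge for every $t$, weakly in $L_2$ and weakly-$*$ as measures, respectively. The limits are representatives of $h$ and $\Gamma$ which have the asserted continuity and satisfy \eqref{w1} and \eqref{w2}.

\subsection{The energy inequality}

For $j\ge1$ set
$$
\zeta_{j,n}(r):=\int_0^{\min\{r,j\}}\min\Big\{j,\sqrt{|\sigma_n'(s)|/s}\Big\}\,ds ,
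$$
and define $\zeta_j$ in the same way from $\sigma$. By \eqref{c2}, $\zeta_{j,n}\to\zeta_j$ uniformly, whence
$$
\int_{Q_t}|\px\zeta_j(\Gamma)|^2dx\,ds\le\liminf_{n\to\infty}\int_{Q_t}\frac{|\sigma_n'(\Gamma_n)|}{\Gamma_n}|\px\Gamma_n|^2dx\,ds .
$$
Letting $j\to\infty$ and using the weak convergence of $(a_n)$ and $(b_n)$, we obtain $\int_0^t\md\,ds\le\liminf_n\int_0^t\md_n\,ds$.

Since $\phi_n\to\phi$ locally uniformly, Fatou's lemma, Theorem~\ref{T1}, and \eqref{c3} yield \eqref{en} and \eqref{dec} for a.e.\ $t$. Both inequalities extend to all $t\ge0$, because $(h,\Gamma)$ is weakly continuous and $\phi[\,\cdot\,]$ is weakly-$*$ lower semicontinuous \cite[Theorem~2.34]{AFP}. The proof of Theorem~\ref{MR} is complete.

\appendix
\section{An auxiliary chain rule}

We prove Lemma~\ref{lC} by mollification, as in \cite{DL}. Here constants may depend on the solution, on $\sigma$, on $\eta$, and on $T$.

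\smallskip
\emph{Step 1: Integrability.} By \eqref{a5} and \eqref{b1},
\begin{equation}
|V_1|\le Ch^{3/2}g,\qquad |V_2|\le C(\sqrt h\,\Gamma+\sqrt\Gamma)\,g,\qquad |\px\Gamma|\le\min\{2\sqrt\Gamma,\,h^{-1/2}\}\,g.\label{z1}
\end{equation}
Let $q:=\psi(h)^{4/3}$, so that $W=q+\Gamma$ and $|\px q|\le Cg$. Distinguishing $h\le1$ from $h>1$ in the last inequality of \eqref{z1}, we find $|\px(q\sqrt W)|\le C\sqrt W g$. As $\|W(t)\|_1\le C$, it follows that $\|q^2W\|_\infty\le C(1+\|g\|_2^2)$ for a.e.\ $t$. Hence
\begin{equation}
qW\in L_2(Q_T),\qquad \psi\,|V_2|+\sqrt{1+h}\,W|V_1|\le CqWg\in L_1(Q_T).\label{z2}
\end{equation}
For admissible $\eta$, \eqref{z1} also gives $|\mq[\eta]|\le Cg^2$. This constant depends on $\eta$ only through the bounds on \eqref{b2} and a number $c_0>0$ such that $\eta_h=0$ for $h\le c_0$.

\smallskip
\emph{Step 2: Compactly supported $\eta$.} Let $\eta$ be admissible with compact support in $[0,\infty)^2$, and let $F(N)=1$ or $F(N)=N^2/2$. We show that
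\begin{equation}
\frac d{dt}\int_0^L\eta F(N)\,dx=-\int_0^LF(N)\,\mq[\eta]\,dx+\int_0^LF'(N)\big[\eta V_2-(\Gamma-\bG)(\eta_hV_1+\eta_\Gamma V_2)\big]dx\label{z3}
\end{equation}
in integrated form between any two times. Extend $u$ and $g$ evenly, and $V$ and $N$ oddly, to $2L$-periodic functions. Then $\partial_tu=\px V$ and $\partial_tN=V_2$ in the sense of distributions. Let $\zeta(y):=(1-y^2)_+$. An index $\e$ denotes convolution in $x$ with the normalized multiple of $\zeta(x/\e)^8$.

The identity \eqref{z3} holds for $(u_\e,N_\e,V_\e)$, with $\mq[\eta]$ replaced by $\mq_\e:=\eta''(u_\e)(\px u_\e,V_\e)$. As $\e\to0$, we have $V_\e\to V$ in $L_1(Q_T)$ and $\mq_\e\to\mq[\eta]$ a.e. So all terms pass to the limit, by generalized dominated convergence, once we know that
\begin{equation}
|\mq_\e(t,x)|\le CM_\e(t,x),\qquad M_\e(t,x):=\frac1\e\int_{x-\e}^{x+\e}g(t,y)^2dy,\label{z4}
\end{equation}
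because $M_\e\to2g^2$ in $L_1(Q_T)$.

To prove \eqref{z4}, fix $(t,x)$ with $u_\e(t,x)\in\operatorname{supp}\eta$, and set $\delta:=\e^2M_\e(t,x)$. On $J:=(x-\e,x+\e)$, the oscillations of $h^{5/2}$ and $\sqrt\Gamma$ are at most $C\sqrt\delta$, so that
$$
h^{5/2}+\sqrt\Gamma\le C(1+\sqrt\delta)\quad\text{on }J.
$$
Suppose first that $\delta\le\delta_0$ with $\delta_0$ small. Then $u$ is bounded on $J$, and $|V_\e|+|\px\Gamma_\e|\le CM_\e^{1/2}$. Either $h_\e\le c_0$, and $\px h_\e$ does not occur in $\mq_\e$; or $h\ge c_0/2$ on $J$, and $|\px h_\e|\le CM_\e^{1/2}$. Thus \eqref{z4} holds.

Suppose next that $\delta>\delta_0$, and rescale $J$ to $(-1,1)$ with variable $y$. Then $h\le C\delta^{1/5}$, $\Gamma\le C\delta$, and $\int\zeta^8(h+\Gamma)\,dy\le C$. H\"older's inequality gives
$$
\e|\px u_\e|\le C\int\zeta^7(h+\Gamma)\,dy\le C\delta^{1/8},\qquad
\sup\zeta^8\Gamma\le C\int\big(\zeta^7\Gamma+\zeta^8\sqrt\Gamma\,|\partial_y\sqrt\Gamma|\big)dy\le C\delta^{1/2}.
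$$
Therefore, by \eqref{z1},
$$
\e|V_\e|\le C\delta^{1/2}\Big(\int\zeta^{16}(h^3+h\Gamma^2+\Gamma)\,dy\Big)^{1/2}\le C\delta^{1/2}\big(\delta^{1/5+1/2}\big)^{1/2}=C\delta^{17/20}.
$$
So $\e^2|\mq_\e|\le C\delta^{39/40}\le C\delta$, which is \eqref{z4}.

\smallskip
\emph{Step 3: General $\eta$.} Let $\chi\in\mc_c^\infty([0,\infty))$ equal $1$ on $[0,1]$, and set $\eta^K:=\eta\,\chi(W/K)$ for $K\ge1$. These functions are compactly supported and admissible, uniformly in $K$. By Step~1 and dominated convergence, \eqref{z3} for $\eta^K$ and $F=1$ yields \eqref{b3} as $K\to\infty$.

For $\eta=\psi(h)$ we have in addition
$$
|\eta^K|+W|\eta^K_\Gamma|\le C\psi,\qquad |\eta^K_h|\le C\sqrt{1+h}.
$$
Owing to \eqref{z2}, we may then also pass to the limit in \eqref{z3} with $F(N)=N^2/2$, and \eqref{b4} follows.\qed

\end{document}
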